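\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Genera and fiber classes of Lefschetz fibrations]{Genera and fiber classes of Lefschetz fibrations on knot surgery $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we prove that, for every fibred knot $K$ of genus $g\ge1$, the homotopy $K3$ surface $E(2)_K$ admits a Lefschetz fibration over $S^2$ of genus $dg+1$ for each $d\ge2$. If the monodromy of $K$ has nonzero trace, no other genus occurs. The fiber classes span a dense set of rays in the null cone of the intersection form. We also show that every such $E(2)_K$ carries arbitrarily many nonisomorphic Lefschetz fibrations of the same genus.
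\end{abstract}

\maketitle

\section{Introduction}

The knot surgery of R.~Fintushel and R.~Stern~\cite{FS98} is one of the main sources of exotic smooth structures in dimension four. Applied to a regular fiber $F$ of the elliptic surface $E(2)$ and a knot $K\subset S^3$, it produces a manifold
\[
 E(2)_K=\bigl(E(2)\setminus\nu(F)\bigr)\cup\bigl(S^1\times(S^3\setminus\nu(K))\bigr)
\]
homeomorphic to the $K3$ surface. When $K$ is fibred of genus $g$, they showed that $E(2)_K$ is the total space of a Lefschetz fibration of genus $2g+1$~\cite{FS04}.

It is natural to ask for all the Lefschetz fibrations on a given $4$-manifold. I.~Smith~\cite{Sm} asked whether the total space and the genus determine the fibration, and he gave an example in which two fibrations are distinguished by their fiber classes. J.~Park and K.-H.~Yun studied this question on $E(2)_K$ for certain $2$-bridge knots~\cite{PY09}, Kanenobu knots~\cite{PY11} and connected sums~\cite{PY17}, by comparing monodromy groups with respect to a fixed generic fiber. In~\cite{PY11} they asked whether $E(2)_K$ has infinitely many nonisomorphic fibrations with the same generic fiber. On non-minimal manifolds, R.~\.I.~Baykur~\cite{Ba} found arbitrarily large finite families of the same genus, and S.~Lee and C.~Serv\'an~\cite{LS} recently found infinite families on blow-ups of ruled surfaces.

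All of the fibrations on $E(2)_K$ in these works have genus $2g+1$ and come from the construction in~\cite{FS04}. We know of no fibration of another genus on $E(2)_K$ in the literature. Pencils of large genus always exist, but they become fibrations only after blowing up.

In this article we show that the Fintushel--Stern fibration is the first member of an infinite family on the manifold $E(2)_K$ itself. Throughout, $K$ is a fibred knot of genus $g\ge1$, and its \emph{trace} is the trace of its monodromy on the first homology of the fiber surface.

\begin{theorem}\label{main1}
For every integer $d\ge2$, $E(2)_K$ admits a Lefschetz fibration over $S^2$ of genus $dg+1$. The only other genus which can occur is $g+1$, and it does not occur if $K$ has nonzero trace.
\end{theorem}

For example, if $K$ is a trefoil or the figure eight knot, then $E(2)_K$ has a Lefschetz fibration of genus $h$ if and only if $h\ge3$.

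The existence statement follows from a more precise result, proved in Section~\ref{sec:exist}.

\begin{theorem}\label{main2}
Let $A\in H_2(E(2)_K;\Z)$ be a primitive class with $A^2=0$ and $d=|A\cdot F|\ge2$. Let $e$ be the divisibility of $A$ modulo $\Z F$; then $e^2$ divides $d$. If $e=1$ or $d/e^2$ is even, then $A$ is the fiber class of a Lefschetz fibration over $S^2$ of genus $dg+1$. The rays through fiber classes are dense in the cone $\{x\in H_2(E(2)_K;\mathbb R)\mid x^2=0\}$.
\end{theorem}

This may be compared with the fibred cones of a $3$-manifold~\cite{Th}, and with the correspondence between elliptic fibrations and primitive nef classes of square zero on a projective $K3$ surface~\cite{PS}.

In Section~\ref{sec:noniso} we prove the restrictions on the genus and compare fibrations of equal genus.

\begin{theorem}\label{main3}
For every $K$ and every $m\ge1$, $E(2)_K$ admits at least $m$ pairwise nonisomorphic Lefschetz fibrations over $S^2$ of genus $2m^2g+1$.
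\end{theorem}

Thus each $E(2)_K$ has infinitely many Lefschetz fibration structures, and there is no bound on the number of them which share a genus. This falls short of the question in~\cite{PY11}, which asks for infinitely many in a single genus. That question remains open; see Remark~\ref{rem:open}.

As in~\cite{FS04}, we regard $F$ as a multisection of a second fibration and replace its normal disks by fiber surfaces of $K$. The resulting map has surfaces of critical points over the branch points of $F$. The new observation is that one Lefschetz critical point suffices to resolve any number of parallel branch points. We then find, on Kummer surfaces, multisections of every degree $d\ge2$ whose branching can be gathered at finitely many critical points in this way. Multisections branched at Lefschetz critical points were considered earlier by Baykur and K.~Hayano~\cite{BH}, and our local model is closely related to the factorizations of involutions in~\cite{Ko}.

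\section{Preliminaries}\label{sec:prelim}

In this section we fix conventions and describe the square zero classes of $E(2)_K$. Our general reference is~\cite{GS}.

\begin{definition}
A \emph{Lefschetz fibration} on a closed connected oriented $4$-manifold $Z$ is a smooth map $f:Z\to S^2$ which is injective on its nonempty critical set and has the form $z_1^2+z_2^2$ near each critical point, in complex charts compatible with the orientations. Two fibrations $f,f'$ are \emph{isomorphic} if $f'\circ H=h\circ f$ for orientation preserving diffeomorphisms $H$ and $h$.
\end{definition}

Injectivity on the critical set can be achieved by a small perturbation, so we ignore it in constructions. The fibers are connected. If they have genus $h$ and there are $n$ critical points, then $\chi(Z)=4-4h+n$. If $A$ is a fiber class, so is $-A$, as one sees by composing with a reflection of $S^2$.

Let $\Sigma_g^1$ be the fiber surface of $K$. Then $S^1\times(S^3\setminus\nu(K))$ is a $\Sigma_g^1$-bundle over $T^2$ with boundary $T^2\times\partial\Sigma_g^1$. Given a torus $T\subset Z$ and an identification $\nu(T)\cong T^2\times D^2$, the manifold $Z_K$ is obtained by replacing this disk bundle by the $\Sigma_g^1$-bundle. For $E(2)_K$ we use a regular fiber with its natural framing. Collapsing each $\Sigma_g^1$ to $D^2$ gives a degree one homology equivalence $c:Z_K\to Z$, and we use it to identify the intersection lattices. Put $\Lambda=H_2(E(2);\Z)$.

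\begin{theorem}[\cite{FS98}]\label{thm:FS}
$E(2)_K$ is homeomorphic to $E(2)$, and its Seiberg--Witten invariant is $\Delta_K(\exp 2F)$, where $\Delta_K$ is the symmetrized Alexander polynomial.
\end{theorem}

In particular, the basic classes lie among the classes $2jF$ with $|j|\le g$, and $\pm2gF$ are basic. Hence every orientation preserving diffeomorphism of $E(2)_K$ sends $F$ to $\pm F$.

\begin{definition}
Let $A\in\Lambda$ be primitive, with $A^2=0$ and $A\cdot F\neq0$. Choose the sign of $F$ so that $d=A\cdot F>0$, and write
\[
 A=aF+eG,\qquad e\ge1,
\]
with $G$ primitive in $\Lambda/\Z F$. The integer $e$ and the residue $a\in(\Z/e)^\times$ are determined by $A$. We call $(d,e,a)$ the \emph{type} of $A$ with respect to $F$.
\end{definition}

Since $0=2ad+e^2G^2$ and $G^2$ is even, $e^2$ divides $d$. The classes $A$ and $-A$ have the same type, and the type is preserved by every isometry which preserves $\pm F$.

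\begin{lemma}\label{lem:orbit}
If $A$ and $A'$ have the same type, then some diffeomorphism of $E(2)$ which is the identity near $F$ sends $A$ to $\pm A'$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of isometries induced by such diffeomorphisms. Let $\sigma$ be the section in a nucleus containing $F$ and put $F^*=\sigma+F$. Then $\Lambda=\langle F,F^*\rangle\oplus\Lambda_0$, where $\Lambda_0$ is the sum of two hyperbolic planes and two copies of $-E_8$.

The complement of the nucleus is the Milnor fiber of $x^2+y^3+z^{11}$~\cite{Go}, and its lattice is $\Lambda_0$. By W.~Ebeling's theorem~\cite{Eb}, the Dehn twists along its vanishing spheres generate the group $O^+(\Lambda_0)$ of isometries which preserve the orientation of maximal positive subspaces. So $O^+(\Lambda_0)\subset\Gamma$. This group is transitive on primitive vectors of a given square. Indeed the full orthogonal group is transitive~\cite{Wa}, and a vector in one hyperbolic plane is fixed by a reflection of the other plane which is not in $O^+(\Lambda_0)$.

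For $w\in\Lambda_0$ define an isometry $\tau_w$ by
\[
 \tau_w(xF+dF^*+v)=\bigl(x-v\cdot w-\tfrac d2w^2\bigr)F+dF^*+(v+dw),\qquad v\in\Lambda_0 .
\]
The two components of a fiber of type $I_2$ are $(-2)$-spheres, disjoint from a regular fiber, whose classes add up to $F$. The product of the two reflections is $\tau_\alpha$ for some $\alpha\in\Lambda_0$ with $\alpha^2=-2$. The orbit of $\alpha$ under $O^+(\Lambda_0)$ generates $\Lambda_0$, so all $\tau_w$ lie in $\Gamma$.

After a change of sign write $A=xF+dF^*+v$ with $d>0$. Then $e$ is the greatest common divisor of $d$ and the coordinates of $v$, and $x\equiv a\pmod e$. Applying some $\tau_w$, we make $v/e$ primitive. Applying $O^+(\Lambda_0)$, we get $v=e(v_1+nv_1^*)$, where $v_1,v_1^*$ is a fixed hyperbolic pair. The map $\tau_{jv_1^*}$ preserves this form and changes $x$ to $x-ej$. So we may assume $0\le x<e$. Then $x$ is determined by $a$, and $n$ by the equation $A^2=0$.
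\end{proof}

Finally, let $T$ be a regular fiber of a holomorphic genus one fibration on a $K3$ surface $Z$. Such a fibration has no multiple fibers, so the smooth classification of elliptic surfaces~\cite[Chapter~8]{GS} gives an orientation preserving diffeomorphism $(Z,T)\approx(E(2),F)$. We call any torus isotopic to such a $T$ \emph{standard}.

\section{Existence of Lefschetz fibrations}\label{sec:exist}

In this section we prove Theorem~\ref{main2}. We first give a condition under which knot surgery takes a Lefschetz fibration to a Lefschetz fibration, and then verify it on Kummer surfaces.

\begin{definition}\label{def:adapted}
Let $f:Z\to S^2$ be a Lefschetz fibration. A closed oriented embedded surface $T\subset Z$ is \emph{adapted} to $f$ if there are finitely many disjoint, positively oriented coordinate polydisks
\[
 U=\{(u,y)\mid |u|\le\delta,\ |y|\le1\},\qquad 0<\delta\le\tfrac1{10},
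\]
with the following properties.
\begin{itemize}
\item[(1)] On each $U$ we have $f=u^2+y^2$, with respect to an oriented coordinate disk of radius $2$ in $S^2$.
\item[(2)] $T\cap U=\{u\in Q\}$, where $Q=Q_U$ is a finite subset of $\{|u|<\delta\}$.
\item[(3)] Away from the points $(q,0)$, $q\in Q_U$, the map $f|_T$ is an orientation preserving local diffeomorphism.
\end{itemize}
\end{definition}

The sets $Q_U$ may be arbitrarily large. This is what allows $T$ to have large degree when $f$ has few critical points.

\begin{lemma}\label{lem:surgery}
Let $f:Z\to S^2$ be a Lefschetz fibration of genus $h$ with fiber class $A$. Let $T$ be an adapted torus of square zero, and put $d=A\cdot T$. Then, for any identification $\nu(T)\cong T^2\times D^2$, the manifold $Z_K$ has a Lefschetz fibration of genus $h+dg$ with fiber class $A$.
\end{lemma}

\begin{proof}
Fix a smooth function $\beta:[0,\infty)\to[0,1]$ with $|\beta'|\le3$, equal to $1$ near $[0,\frac12]$ and to $0$ near $[1,\infty)$. The following modifications are made in every polydisk $U$.

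\medskip\noindent\textbf{Step 1: Flattening $f$ near the branch points.}
Choose a closed disk $D'\subset\{|u|<\delta\}$ containing $Q$ in its interior. Choose a smooth function $\psi(u)$ with $|\psi|\le\delta^2$ which vanishes on $D'$ and equals $u^2$ near $|u|=\delta$. Replace $f$ on $U$ by
\[
 f_1=y^2+u^2+\beta(|y|)\bigl(\psi(u)-u^2\bigr).
\]
The differential of $f_1$ in the variable $y$ is $2y\,dy$ for $|y|\le\frac12$. For $|y|\ge\frac12$ it differs from $2y\,dy$ by a term of norm at most $6\delta^2<1$. So it is an orientation preserving isomorphism whenever $y\ne0$. In particular property~(3) holds for $f_1$. Moreover $f_1=y^2$ on $D'\times\{|y|\le\frac12\}$.

\medskip\noindent\textbf{Step 2: Choosing the normal disks.}
At a point of $T$ other than the points $(q,0)$, there is a unique germ of a retraction $r$ onto $T$ with $f_1\circ r=f_1$, namely $(f_1|_T)^{-1}\circ f_1$. Near $\{q\}\times\{|y|\le\frac12\}$ put $r(u,y)=(q,y)$. By uniqueness these germs agree where both are defined. They give a smooth retraction $r$ of a neighborhood of $T$ onto $T$, with $f_1\circ r=f_1$.

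Such a retraction is the projection of a tubular neighborhood. By the uniqueness of tubular neighborhoods, we may isotope the given identification $\nu(T)\cong T^2\times D^2$ so that its projection is $r$. We may also assume that its fiber over $(q,y)$, for $|y|\le\frac12$, is $D_q\times\{y\}$, where the $D_q\subset D'$ are small disjoint disks about the points $q$.

\medskip\noindent\textbf{Step 3: The surgery.}
Since $f_1$ is constant on the normal disks, $f_2=f_1\circ c$ is a smooth map $Z_K\to S^2$. On the new piece it is the bundle projection to $T$ followed by $f_1|_T$. So it is a submersion there, except along the fibers over the points $(q,0)$.

A $\Sigma_g^1$-bundle over a disk is trivial relative to any trivialization of its boundary. Hence the surgery turns $U\cap\{|y|\le\frac12\}$ into $\Sigma\times\{|y|\le\frac12\}$, where $\Sigma$ is the $u$-disk with each $D_q$ replaced by $\Sigma_g^1$. The surface $\Sigma$ has genus $|Q|g$ and connected boundary. On this region
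\[
 f_2(x,y)=y^2+\psi(x),
\]
where $\psi$ is extended by zero over the copies of $\Sigma_g^1$.

\medskip\noindent\textbf{Step 4: Perturbing to a Lefschetz fibration.}
The quotient by a hyperelliptic involution gives an orientation preserving double branched covering $\theta:\Sigma\to\{|t|\le\delta^2\}$ with $2|Q|g+1$ branch points. After composing with a diffeomorphism of $\Sigma$, we have $\theta=u^2$ near $\partial\Sigma$. Replace $f_2$ on $\Sigma\times\{|y|\le\frac12\}$ by
\[
 f_3=y^2+\psi(x)+\beta(2|y|)\bigl(\theta(x)-\psi(x)\bigr).
\]
This agrees with $f_2$ near the boundary of the region. For $|y|\ge\frac14$ its differential in $y$ differs from $2y\,dy$ by at most $12\delta^2<\frac12$, so there are no critical points there. For $|y|\le\frac14$ we have $f_3=y^2+\theta(x)$. Its critical points are the points $(x,0)$ with $d\theta(x)=0$, and they are of Lefschetz type with the correct orientation.

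Thus $f_3$ is a Lefschetz fibration. It is homotopic to $f\circ c$, so its fiber class is $A$. By the Riemann--Hurwitz formula for $f|_T$ we have $\sum_U|Q_U|=2d$. So $f_3$ has $4dg$ more critical points than $f$. Since $\chi(Z_K)=\chi(Z)$, its genus is $h+dg$.
\end{proof}

Let $\T$ be a complex $2$-torus, and let $\pi:\T\to B$ be a holomorphic homomorphism onto an elliptic curve, with connected kernel $E$. Let $Z$ be the Kummer surface, that is, the minimal resolution of $\T/\pm1$. Then $\pi$ induces an elliptic fibration
\[
 f_0:Z\longrightarrow B/\pm1=S^2 .
\]
It has four singular fibers, each of the form $2C+S_1+S_2+S_3+S_4$, where the $S_i$ are exceptional spheres. The critical set of $f_0$ is the union of the four curves $C$.

Let $P\subset\T$ be an elliptic curve on which $\pi$ is nonconstant. If $P$ is disjoint from $-P$, its image in $Z$ is a smooth torus. If $P$ is a subgroup, the proper transform of its image is a smooth rational curve $C_P\cong P/\pm1$. We call these two kinds of curves in $Z$ \emph{linear}.

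\begin{lemma}\label{lem:kummer}
Let $T_0\subset Z$ be a disjoint union of linear curves, and choose two exceptional spheres in each singular fiber of $f_0$. Then $f_0$ is homotopic to a genus one Lefschetz fibration $f$ to which $T_0$ is adapted, by polydisks disjoint from the exceptional spheres. Moreover, $f=z_1z_2$ near each chosen sphere, where $(z_1,z_2)$ are holomorphic coordinates at the corresponding fixed point of $\T$ in which the involution is $-1$.
\end{lemma}

\begin{proof}
We work near one singular fiber. A neighborhood of it is the resolved quotient of $E\times\{|w|<r_0\}$ by $(z,w)\mapsto(-z,-w)$, and $f_0=w^2$ there. The preimage of $T_0$ is a union of disks $z=z_i+c_iw$. If $z_i$ is a $2$-torsion point, then $w^2$ is a coordinate on the image of the disk, so $f_0|_{T_0}$ is unramified there. The remaining $z_i$ are distinct and come in pairs $\pm z_i$ with the same slope $c_i$. They account for all ramification points of $f_0|_{T_0}$ over this critical value.

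Let $S_1,S_2$ be the chosen spheres. The four $2$-torsion points of $E$ add up to zero. So there is an elliptic function $\alpha$ with simple zeros at the two points corresponding to $S_1,S_2$ and simple poles at the other two. It is odd and has degree two. Its four critical points are nondegenerate and are neither zeros nor poles. Near one of them choose a holomorphic coordinate $\xi$ such that
\[
 -\tfrac14\alpha^2=\text{const}+\xi^2
\]
on a small disk $\Delta=\{|\xi|\le\rho\}$ which is disjoint from $-\Delta$.

Next we change the coordinates $(z,w)$ smoothly. Let $b:E\to\C$ be an even function which equals $c_i$ near each $z_i$ that is not $2$-torsion, and vanishes near the $2$-torsion points. For small $|w|$, the equivariant diffeomorphism $(z,w)\mapsto(z-b(z)w,w)$ makes the corresponding disks vertical. Then lift to $E$ an isotopy of $E/\pm1$, supported away from the four branch points, which moves these $z_i$ into the interior of $\Delta\cup-\Delta$. Both changes preserve $w$ and are the identity near the fixed points. In the new coordinates we still have $f_0=w^2$, and all ramified disks have the form $z=\text{const}$, with the constant in the interior of $\Delta\cup-\Delta$.

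The invariant function $w\alpha(z)$ is holomorphic, in the new coordinates, near $C\cup S_1\cup S_2$. Let $\gamma$ be a cutoff function which equals $1$ near this set and is supported in a small neighborhood of it. Put
\[
 f=w^2+\varepsilon\gamma\,w\alpha(z).
\]
Since $f_0$ is a submersion off $C$, for small $\varepsilon>0$ all critical points of $f$ lie in the interior of $\{\gamma=1\}$. There are three cases to examine in that region.
\begin{itemize}
\item Near $S_3$ and $S_4$, take $z$ centered at the pole and use the chart $(z^2,w/z)$. The restriction of $f$ to the sphere is a nonzero multiple of $w/z$. So there are no critical points on these spheres.
\item Near $S_1$ and $S_2$ we have $f=z_1z_2$, with $z_1=w$ and $z_2=w+\varepsilon\alpha(z)$. This gives two Lefschetz critical points on each sphere, at the origins of the charts $(z_1/z_2,z_2^2)$ and $(z_2/z_1,z_1^2)$.
\item Off the spheres, $f=(w+\frac12\varepsilon\alpha)^2-\frac14\varepsilon^2\alpha^2$. The critical points are given by $\alpha'(z)=0$ and $w=-\frac12\varepsilon\alpha(z)$. They give two Lefschetz critical points in $Z$.
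\end{itemize}
Doing this at all four singular fibers gives a Lefschetz fibration with $24$ critical points, hence of genus one.

Fix $r>0$, small and independent of $\varepsilon$. Over $\Delta$ put
\[
 u=\varepsilon\xi/r,\qquad y=\bigl(w+\tfrac12\varepsilon\alpha\bigr)/r,\qquad \delta=\varepsilon\rho/r .
\]
For small $\varepsilon$, the polydisk $\{|u|\le\delta,\ |y|\le1\}$ lies in $\{\gamma=1\}$ and satisfies (1) and (2) of Definition~\ref{def:adapted}, with the base coordinate $(f-\text{const})/r^2$. It contains a neighborhood in $T_0$, independent of $\varepsilon$, of the ramification points of $f_0|_{T_0}$ over this critical value. Outside these neighborhoods $f_0|_{T_0}$ is an orientation preserving local diffeomorphism. By compactness the same holds for $f|_{T_0}$ when $\varepsilon$ is small. This proves~(3).
\end{proof}

We say that a type $(d,e,a)$ is \emph{realized} if there are a $K3$ surface $Z$, a genus one Lefschetz fibration on $Z$ with fiber class $A$, and an adapted standard torus $T$ such that $A$ has type $(d,e,a)$ with respect to $[T]$.

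\begin{lemma}\label{lem:even}
If $d=2e^2k$ with $k\ge1$ and $\gcd(a,e)=1$, then the type $(d,e,a)$ is realized.
\end{lemma}

\begin{proof}
The lattice $H_2(T^4;\Z)$ is a sum of three hyperbolic planes. Let $v_1,v_1^*$ and $v_2,v_2^*$ be bases of two of them. The classes
\[
 v_1\qquad\text{and}\qquad av_1+e\,(ek\,v_1^*+v_2-ak\,v_2^*)
\]
are primitive and have square zero. A class of square zero in $\bigwedge^2\Z^4$ is decomposable, so they are represented by oriented linear subtori $P$ and $E$. Since $P\cdot E=e^2k>0$, there is a linear complex structure on $T^4$, compatible with its orientation, for which $P$ and $E$ are complex curves with these orientations. Call this complex torus $\T$, and let $\pi:\T\to\T/E$ be the projection.

Choose $x\in\T$ with $2x\notin P$, and let $T\subset Z$ be the image of $P+x$. It is a regular fiber of $Z\to(\T/P)/\pm1$, so it is standard. By Lemma~\ref{lem:kummer} it is adapted to a Lefschetz fibration homotopic to $f_0$.

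The natural map $H_2(\T;\Z)\to H_2(Z;\Z)$ doubles the intersection form and has primitive image~\cite[VIII.5]{BHPV}. It sends $[P]$ to $[T]$ and $[E]$ to the fiber class $A$. The class $ek\,v_1^*+v_2-ak\,v_2^*$ is primitive modulo $v_1$. Hence $A$ has type $(2e^2k,e,a)$.
\end{proof}

Linear tori always have even degree. To reach odd degrees we smooth a cycle of rational curves.

\begin{lemma}\label{lem:all}
For every $d\ge2$, the type $(d,1,0)$ is realized.
\end{lemma}

\begin{proof}
Put
\[
 E=\C/\langle\tfrac12,i\rangle,\qquad B=\C/\langle1,\tfrac{i}{d-1}\rangle,\qquad \T=E\times B,
\]
and let $\pi$ be the second projection. Let $P=0\times B$, and let $P'\cong\C/\langle1,i\rangle$ be the image of the diagonal of $\C^2$. Then $\pi$ has degree $1$ on $P$ and degree $d-1$ on $P'$. The two curves meet transversely in exactly two points, both of them $2$-torsion. Let $S,S'$ be the corresponding exceptional spheres. The curves $C_P$ and $C_{P'}$ are disjoint, and
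\[
 D=C_P+S+C_{P'}+S'
\]
is a cycle of four $(-2)$-curves. By~\cite{PS} such a cycle on a $K3$ surface is a fiber of a genus one fibration. So the torus obtained by smoothing the four double points of $D$ is standard.

Let $A$ be the fiber class of $f_0$. Then $A\cdot D=d$, and $A$ is primitive because $A\cdot C_P=1$. A third exceptional sphere $S''$ meeting $C_P$ has $S''\cdot D=1$ and $S''\cdot A=0$. If $A=aD+eG$, it follows that $e$ divides $a$, and hence $e=1$. So $A$ has type $(d,1,0)$ with respect to $D$. It remains to find an adapted smoothing of $D$.

Apply Lemma~\ref{lem:kummer} to $T_0=C_P\cup C_{P'}$, with $S$ and $S'$ among the chosen spheres. We describe a modification near $S$, in a neighborhood disjoint from the polydisks, and make the same one near $S'$. Put
\[
 X=z_1^2,\qquad Y=z_2^2,\qquad t=z_1z_2=f .
\]
Near the complement in $S$ of the two critical points, $t$ and $\zeta=z_1/z_2\in\C^*$ are coordinates. The curves $C_P$ and $C_{P'}$ are disjoint graphs over a small disk in the $t$-plane. The space of ordered pairs of distinct points of $\C^*$ is connected. So, after an ambient isotopy which preserves $t$ and is supported near $S$, the two curves are $\zeta=1$ and $\zeta=-1$ near $S$. Now $D$ is the zero divisor of $\ell=X-Y$ near $S$.

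The family
\[
 V_\eta=\{XY=t^2-\eta^2\}\subset\C^3
\]
has a simultaneous resolution~\cite{At}, which leaves $V_\eta$ unchanged for $\eta\ne0$. Its central fiber contains our neighborhood of $S$. Hence a small compact neighborhood $N$ of $S$ has a smooth family of embeddings $j_\eta$ into the fibers of the resolved family, for small $\eta\in\C$, with $j_0$ the inclusion. Let $\gamma$ be a cutoff function supported in the interior of $N$ and equal to $1$ near $S$. For small $(\eta,\lambda)\in\C^2$, replace $f$ and $D$ inside $N$ by
\[
 f_\eta=t+\gamma\,(t\circ j_\eta-t),\qquad
 T_{\eta,\lambda}=\bigl\{\ell+\gamma\,(\ell\circ j_\eta-\lambda-\ell)=0\bigr\}.
\]
Away from $S$, the function $t$ is a submersion, $\ell$ vanishes transversely, and $t$ is an orientation preserving local diffeomorphism on $\{\ell=0\}$. These properties persist outside the interior of $\{\gamma=1\}$ when the parameters are small.

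Where $\gamma=1$, the surface $T_{\eta,\lambda}$ is the curve $X-Y=\lambda$ in $V_\eta$, that is,
\[
 (Y+\tfrac12\lambda)^2-t^2=\tfrac14\lambda^2-\eta^2 .
\]
It is smooth if $\lambda^2\ne4\eta^2$. The set of such small parameters is connected, so the corresponding surfaces $T_{\eta,\lambda}$ are all isotopic. For $\eta=0$ and $\lambda\neq0$ we get the usual smoothing of the double points of $D$. Therefore $T=T_{\eta,0}$ is a standard torus in the class $[D]$ for small $\eta\ne0$.

Fix such an $\eta$. The critical points of $t$ on $V_\eta$ are the two points $X=Y=0$, $t=\pm\eta$. They are also the only ramification points of $t$ on the curve $X=Y$. Near each of them, $t^2-\eta^2$ is a coordinate on the base, the functions $u=\frac i2(X-Y)$ and $y=\frac12(X+Y)$ are coordinates on $V_\eta$, and
\[
 t^2-\eta^2=u^2+y^2,\qquad T=\{u=0\}.
\]
After rescaling, these charts give polydisks as in Definition~\ref{def:adapted}. So $f_\eta$ is a genus one Lefschetz fibration, homotopic to $f_0$, to which $T$ is adapted.
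\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $A$ have type $(d,e,a)$, where $d\ge2$ and either $e=1$ or $d/e^2$ is even. By Lemma~\ref{lem:even} or Lemma~\ref{lem:all}, this type is realized by some $(Z,f,T)$. Choose an orientation preserving diffeomorphism $(Z,T)\approx(E(2),F)$. By Lemma~\ref{lem:orbit} we may assume that it takes the fiber class of $f$ to $\pm A$. Thus $F$ is adapted to a genus one Lefschetz fibration on $E(2)$ with fiber class $\pm A$. Lemma~\ref{lem:surgery}, applied with the natural framing of $F$, gives a Lefschetz fibration of genus $dg+1$ on $E(2)_K$ with fiber class $\pm A$. Both signs then occur.

For density we use the notation in the proof of Lemma~\ref{lem:orbit}. Up to sign, the null rays not orthogonal to $F$ are spanned by the vectors
\[
 -\tfrac12v^2F+F^*+v,\qquad v\in\Lambda_0\otimes\mathbb R,
\]
and they are dense in the null cone. The points $v=v_0/q$, with $q=2^n\ge2$ and $v_0\in v_1+2\Lambda_0$, are dense in $\Lambda_0\otimes\mathbb R$. For such a point $s=\frac12v_0^2$ is even, and so is $m=\gcd(q,s)$. Put $e=q/m$. The corresponding ray contains the primitive class
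\[
 A=-\tfrac sm\,F+e\,(qF^*+v_0).
\]
Its divisibility modulo $\Z F$ is $e$, and $A\cdot F=eq=e^2m$. As $m$ is even, $A$ is a fiber class.
\end{proof}

\section{Nonisomorphic Lefschetz fibrations}\label{sec:noniso}

In this section we prove Theorems~\ref{main1} and~\ref{main3}. We need the following results of C.~Taubes~\cite{Ta94,Ta95,Ta96}. Let $\omega$ be a symplectic form on a closed $4$-manifold with $b_2^+>1$, and let $\kappa_\omega$ be its canonical class.
\begin{itemize}
\item[(T1)] The classes $\pm\kappa_\omega$ are basic. Every basic class $\kappa$ satisfies $|\kappa\cdot\omega|\le\kappa_\omega\cdot\omega$, with equality only if $\kappa=\pm\kappa_\omega$.
\item[(T2)] If $L\ne0$ and $2L-\kappa_\omega$ is basic, then for every compatible almost complex structure $J$ the class $L$ is a sum of irreducible $J$-holomorphic curves with positive multiplicities.
\end{itemize}

\begin{lemma}\label{lem:genus}
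Let $f:E(2)_K\to S^2$ be any Lefschetz fibration, with genus $h$ and fiber class $A$. Then $d=|A\cdot F|$ is positive and $h=dg+1$. If $K$ has nonzero trace, then $d\ge2$.
\end{lemma}

\begin{proof}
A reducible fiber has a component of square $-1$, and $E(2)_K$ is spin. So all fibers are irreducible and $h\ge1$. If $h=1$, the classification of genus one fibrations gives $E(2)_K\approx E(2)$, which contradicts Theorem~\ref{thm:FS}. Thus $h\ge2$.

R.~Gompf's construction~\cite[Theorem~10.2.18]{GS} gives a symplectic form $\omega$ which is positive on the fibers and K\"ahler in the charts at the critical points. There is a compatible $J$ for which $f$ is holomorphic. Near the critical points take the complex structure of the charts. Elsewhere extend it over the vertical tangent planes, and use the pullback of the complex structure of $S^2$ on their $\omega$-orthogonal complements.

By (T1) and Theorem~\ref{thm:FS}, we may choose the sign of $F$ so that $\kappa_\omega=2gF$. The adjunction formula for a fiber gives $2h-2=2g\,F\cdot A$. This proves the first statement.

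Suppose that $K$ has nonzero trace and that $F\cdot A=1$. Up to sign, the trace is the coefficient of $t^{1-g}$ in $\Delta_K$. So $2F-\kappa_\omega$ is basic, and by (T2) the class $F$ is a sum of $J$-holomorphic curves. A component not contained in a fiber has positive degree over $S^2$. Hence there is exactly one such component, it has degree and multiplicity one, and it is a section $\sigma$. Since all fibers are irreducible, $F=\sigma+nA$ for some integer $n\ge0$. Then $\sigma^2=-2n$ and $\kappa_\omega\cdot\sigma=-2gn$. The adjunction formula for $\sigma$ now reads
\[
 -2=-2n(g+1),
\]
which is impossible because $g\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
For each $d\ge2$ there is a class of type $(d,1,0)$, for instance $dF^*+v_1$. Theorem~\ref{main2} gives a fibration of genus $dg+1$. The rest is Lemma~\ref{lem:genus}.
\end{proof}

\begin{corollary}
If $K$ is a Kanenobu knot $K_{p,q}$ as in~\cite{PY11}, then $E(2)_K$ admits a Lefschetz fibration of genus $h$ over $S^2$ if and only if $h$ is odd and $h\ge5$.
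\end{corollary}

\begin{proof}
These knots are fibred of genus $2$ with $\Delta_K=(t-3+t^{-1})^2$, so their trace is $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
An isomorphism of Lefschetz fibrations takes fiber class to fiber class. By Theorem~\ref{thm:FS} it also preserves $\pm F$. So the type of the fiber class is an isomorphism invariant.

Put $d=2m^2$. For every divisor $e$ of $m$ and every $a\in(\Z/e)^\times$, the number $d/e^2$ is even. By Lemma~\ref{lem:even} and Theorem~\ref{main2}, there is a fibration of genus $2m^2g+1$ whose fiber class has type $(d,e,a)$. The number of these types is $\sum_{e\mid m}\varphi(e)=m$, where $\varphi$ is Euler's function.
\end{proof}

\begin{remark}
If $d\ge2$ is squarefree, or if the exponent of $2$ in $d$ is odd, then Theorem~\ref{main2} applies to every primitive square zero class with $|A\cdot F|=d$. In general we do not know whether the classes with $e>1$ and $d/e^2$ odd, or any imprimitive classes, are fiber classes. Nor do we know whether genus $g+1$ can occur for a knot of trace zero.
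\end{remark}

\begin{remark}\label{rem:open}
In a fixed genus there are only finitely many types. So the invariant used here cannot produce the infinite family asked for in~\cite{PY11}. Step~4 in the proof of Lemma~\ref{lem:surgery} involves the choice of a hyperelliptic involution of $\Sigma$, and this choice affects neither the total space nor the fiber class. It would be interesting to decide whether it can change the isomorphism class of the fibration.
\end{remark}

\end{document}
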